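\documentclass[leqno]{amsart}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{cnstr}[thm]{Construction}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{wrn}[thm]{Warning}

\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\UR}{\mathcal{U}_{\mathbb{R}}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}\newcommand{\FF}{\mathbb{F}}
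\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\gen}{\mathrm{gen}}
\newcommand{\RCyc}{\mathbb{R}\mathrm{CycSp}}
\newcommand{\TCR}{\mathrm{TCR}}\newcommand{\TC}{\mathrm{TC}}
\newcommand{\THH}{\mathrm{THH}}\newcommand{\THR}{\mathrm{THR}}
\newcommand{\id}{\mathrm{id}}\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\LEq}{LEq}\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}

\title[Tate orbit obstructions]{On Tate orbit obstructions and the comparison of unbounded real cyclotomic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range in which genuine and Borel real cyclotomic spectra agree. With no boundedness hypothesis, we present the genuine theory as the limit of a tower of explicit obstruction problems over the Borel theory. We deduce a necessary and sufficient condition for the forgetful functor to be an equivalence over a class of underlying objects, both $p$-typically and integrally. This extends the bounded below comparison theorem of Quigley and Shah to the largest possible class. We verify the condition for many unbounded objects, and show that the Borel formula for real topological cyclic homology holds $p$-adically for all modules over $\THR(\ZZ)$. We also prove that the forgetful functor is neither faithful, full, nor essentially surjective in general, and that at the prime $2$ the condition is not detected by forgetting the involution.
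\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to find the exact range of the comparison between genuine and Borel real cyclotomic spectra, and to describe how the two theories differ outside of that range. We first recall the comparison in question.

Fix a prime $p$, let $D_{2p^\infty}=\mu_{p^\infty}\rtimes C_2\subset O(2)$, and identify $D_{2p^\infty}/\mu_p$ with $D_{2p^\infty}$ by the $p$th power map. Let $\cB$ be the $\infty$-category of $C_2$-spectra with twisted $\mu_{p^\infty}$-action. Equivalently, $\cB$ consists of the $D_{2p^\infty}$-spectra that are complete for the family of subgroups containing no nontrivial rotation. The parametrized orbits $(-)_{h_{C_2}\mu_{p^k}}$ and the parametrized Tate construction $(-)^{t_{C_2}\mu_p}$ are endofunctors of $\cB$. We write $X^1$ for the Borel $D_{2p^\infty}$-spectrum underlying $X\in\cB$.

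\begin{dfn}[{\cite[\S7]{QS19}}]
An object of $\RCyc_p^{\gen}$ is a genuine $D_{2p^\infty}$-spectrum $X$ with an equivalence $\Phi^{\mu_p}X\simeq X$. An object of $\RCyc_p$ is an object $X\in\cB$ with a map $\varphi\colon X\to X^{t_{C_2}\mu_p}$. The canonical map $\Phi^{\mu_p}X\to X^{t_{C_2}\mu_p}$ defines the forgetful functor
\[ \UR\colon \RCyc_p^{\gen}\to\RCyc_p . \]
The functors $\TCR^{\gen}(-,p)$ and $\TCR(-,p)$ to $\Sp^{C_2}$ are right adjoint to the functors that equip a $C_2$-spectrum with the trivial structure of either kind.
\end{dfn}

Refining the theorem of Nikolaus and Scholze \cite[Thm.~II.6.3]{NS18}, Quigley and Shah proved the following.

\begin{thm}[{\cite[\S8]{QS19}}]\label{thm:QS}
The functor $\UR$ is an equivalence on the objects $X$ for which $X^1$ is bounded below. For such $X$, we have $\TCR^{\gen}(X,p)\simeq\TCR(\UR X,p)$.
\end{thm}

They later proved the integral version, for $O(2)$, under the same hypothesis \cite{QS21}. The hypothesis enters through the Tate orbit lemma, which fails for some unbounded spectra \cite[Exm.~I.2.3]{NS18}. One would like to know whether it can nonetheless be removed from Thm.~\ref{thm:QS}, and if not, what should replace it.

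\subsection{The unbounded comparison}

\begin{dfn}\label{dfn:T}
For $k\geq 0$, the $k$th \emph{Tate orbit functor} is the endofunctor of $\cB$ given by
\[ T_kX=(X_{h_{C_2}\mu_{p^k}})^{t_{C_2}\mu_p}. \]
We call $X$ \emph{Tate orbit acyclic} if $T_kX\simeq 0$ for all $k\geq1$.
\end{dfn}

Our first result compares the two theories with no hypothesis at all.

\begin{thm}[See Thm.~\ref{thm:tower} and Cor.~\ref{cor:TCR}]\label{thm:A}
There is a tower of stable $\infty$-categories
\[ \RCyc_p^{\gen}\simeq\lim_k\cE_k\to\cdots\to\cE_2\to\cE_1\simeq\RCyc_p\to\cE_0=\cB \]
in which the projection to $\cE_1$ is $\UR$. Objects $X\in\cE_k$ carry natural maps $o_k\colon X\to\Sigma T_kX$ in $\cB$, and $\cE_{k+1}$ is the $\infty$-category of objects of $\cE_k$ equipped with a nullhomotopy of $o_k$.

For every $X\in\RCyc_p^{\gen}$, we have $\TCR^{\gen}(X,p)\simeq\lim_k\TCR_k(X)$, where $\TCR_1(X)\simeq\TCR(\UR X,p)$ and there are natural fiber sequences of $C_2$-spectra
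\[ \TCR_{k+1}(X)\to\TCR_k(X)\to(T_kX)^{h_{C_2}\mu_{p^\infty}} . \]
\end{thm}

For a full subcategory $\cC\subset\cB$, we say that $\UR$ has a property \emph{over $\cC$} if this property holds for its restriction to the objects whose image in $\cB$ lies in $\cC$. Our main theorem identifies all classes over which the comparison holds.

\begin{thm}[See Thm.~\ref{thm:criterion}, Cor.~\ref{cor:maximal}, and Thm.~\ref{thm:integral}]\label{thm:B}
Let $\cC\subset\cB$ be a full subcategory closed under $\Sigma^{\pm1}$. The following are equivalent:
\begin{enumerate}
\item $\UR$ is an equivalence over $\cC$.
\item $\UR$ is faithful on homotopy categories over $\cC$.
\item $\map_{\cB}(Y,T_kX)\simeq0$ for all $X,Y\in\cC$ and all $k\geq1$.
\end{enumerate}
The Tate orbit acyclic objects form the largest such $\cC$ that contains the underlying bounded below objects. The same statements hold for integral real cyclotomic spectra, with (3) and acyclicity imposed at every prime.
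\end{thm}

The next theorem supplies unbounded examples. We use the convention that the finite spectrum $W$ below is the sphere when $n=0$.

\begin{thm}[See \S\ref{sec:vanishing}]\label{thm:C}
Let $n\geq0$, and let $E$ be an $E_1$-algebra in Borel $D_{2p^\infty}$-spectra. Suppose that $E\otimes F$ is bounded above for some finite $p$-local spectrum $F$ of type $n+1$. If $X\in\cB$ and $X^1$ is an $E$-module, then $T_kX\otimes W\simeq0$ for all $k\geq1$ and all finite $W$ of type $n$.
\end{thm}

\begin{cor}[See \S\ref{sec:vanishing}]\label{cor:examples}
Let $X\in\RCyc_p^{\gen}$ be arbitrary, and consider the map $\TCR^{\gen}(X,p)\to\TCR(\UR X,p)$.
\begin{enumerate}
\item If $X^1$ is a module over $H\ZZ$ or $\THR(\FF_p)^1$, then $X$ is Tate orbit acyclic and the map is an equivalence.
\item If $X^1$ is a module over $\THR(\ZZ)^1$ or $ku$, or is $E(1)$-local, then the map is an equivalence after $p$-completion.
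\end{enumerate}
Here $H\ZZ$ and $ku$ carry the trivial action.
\end{cor}

Finally, we show that none of these restrictions is an artifact of the method.

\begin{thm}[See \S\ref{sec:counter} and Cor.~\ref{cor:odd}]\label{thm:D}
\leavevmode
\begin{enumerate}
\item For every $p$, the functor $\UR$ is not faithful, not full, and not essentially surjective.
\item For every $n\geq1$, the conclusion of Thm.~\ref{thm:C} fails in general if $W$ has type $n-1$. The map $\TCR^{\gen}(X,p)\to\TCR(\UR X,p)$ is not an equivalence for $X=\triv(KU_{\mathbb{R}})$. For the trivial structure on a Lubin--Tate spectrum of height $2$, it is not even a $p$-adic equivalence.
\item If $p$ is odd, then $X$ is Tate orbit acyclic if and only if the spectra $(X^1_{h\mu_{p^k}})^{t\mu_p}$ vanish for all $k\geq1$. If $p=2$, then these spectra can all vanish while $T_1X\not\simeq0$.
\end{enumerate}
\end{thm}

\begin{rem}
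Apart from Thm.~\ref{thm:D}(3), our proofs apply to ordinary cyclotomic spectra upon omitting $C_2$. For instance, they show that the classical and the Nikolaus--Scholze definitions of $\TC(KU,p)$ disagree (Rem.~\ref{rem:KU}).
\end{rem}

\begin{wrn}
Like Thm.~\ref{thm:QS}, Thm.~\ref{thm:B} concerns hypotheses on the underlying object of $\cB$. For an individual cyclotomic structure, the layers in Thm.~\ref{thm:A} might cancel one another. We do not give a closed criterion for this.
\end{wrn}

\subsection{Methods of proof}

We obtain the tower by retaining only the first $k+1$ geometric fixed point strata of a genuine object. Passing from one stage to the next involves a single recollement, and the difference between two consecutive gluing functors is $T_k$. For the converse in Thm.~\ref{thm:B}, we turn a nonzero map into $T_kX$ into a nonzero map of genuine objects that $\UR$ annihilates. To compute $T_k$, we express it as an inverse limit along an Euler class.

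Several earlier works are close to ours. Ayala, Mazel-Gee, and Rozenblyum describe all genuine (non-real) cyclotomic spectra as a right-lax limit involving all iterated generalized Tate constructions \cite{AMR17}. Our tower replaces this by one obstruction in each degree, and up to a shift the $T_k$ are reflected gluing functors in the sense of \cite{AMR19}. The sufficiency of Tate orbit acyclicity can be extracted from the proofs in \cite{NS18} and \cite{QS19}, although it is not stated there. The new content of Thm.~\ref{thm:B} is the exact criterion and its necessity.

Nonequivariantly, Tate vanishing for unbounded $H\ZZ$-modules is known and is used in \cite{AMR21}. Mao proved that the generalized Tate constructions $\THH(\ZZ)^{\tau C_n}$ vanish after profinite completion for composite $n$ \cite[\S5]{Mao24}, which is the nonequivariant counterpart of the vanishing behind the case of $\THR(\ZZ)$ in Cor.~\ref{cor:examples}. By Thm.~\ref{thm:D}(3), nonequivariant vanishing does not formally imply its real analogue. Limit formulas for Tate spectra in terms of Euler classes are classical \cite{GM95}. The independence of distinct primes in \S\ref{sec:integral} follows a principle of \cite{NS18}.

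\subsection{Conventions and notation}

\begin{itemize}
\item We write $\map$ for mapping spectra, $F(-,-)$ for internal homs, and $\cO(\cC)$ for the $\infty$-category of arrows in $\cC$. Equalizers and lax equalizers are as in \cite[Def.~II.1.4]{NS18}.
\item We write $\Phi^H$ and $\Psi^H$ for geometric and categorical fixed points, and $(-)^H$ for the spectrum underlying $\Psi^H$. We put $D_{2n}=\mu_n\rtimes C_2$.
\item A recollement with open part $\cU$, closed part $\mathcal{Z}$, and gluing functor $g\colon\cU\to\mathcal{Z}$ is equivalent to the $\infty$-category $\cU\times_{\mathcal{Z}}\cO(\mathcal{Z})$ of pairs $(U,\,Z\to gU)$; see \cite[\S A.8]{HA} and \cite[\S2]{QS19}.
\end{itemize}

\section{A tower of equalizers}\label{sec:formal}

In this section, we prove the formal parts of Thm.~\ref{thm:A} and Thm.~\ref{thm:B}. The only input is a recollement whose closed part is equivalent to the whole $\infty$-category.

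\begin{setup}\label{setup:shift}
Let $\cG$ be a presentable stable $\infty$-category. Let $\iota\colon\cG\to\cG$ be a fully faithful functor that preserves limits and colimits and satisfies $\bigcap_n\iota^n\cG=0$. Denote its adjoints by $\Phi\dashv\iota\dashv\iota^!$.

Let $q_n\colon\cG\to\cG_n=\cG/\iota^n\cG$ be the Verdier quotient. Since $\iota^n\cG$ is reflective and coreflective, $q_n$ has fully faithful left and right adjoints. The composite $L_n$ of $q_n$ with its right adjoint lies in a fiber sequence
\[ \iota^n(\iota^!)^n\to\id\to L_n. \]
Put $\cB=\cG_1$ and $j^*=q_1$, with adjoints $j_!\dashv j^*\dashv j_*$. We have a fiber sequence $j_!j^*\to\id\to\iota\Phi$, and $\Phi j_!\simeq0$.

Let $r\colon\cG_{n+1}\to\cG_n$ be the quotient functor. Since $\Phi(\iota^{n+1}\cG)\subset\iota^n\cG$, the functor $\Phi$ descends to a map of towers $\Phi\colon\cG_{\bullet+1}\to\cG_\bullet$. The functor $j^*\Phi^nL_n$ descends to $g_n\colon\cG_n\to\cB$. Define
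\[ T_k=j^*\Phi^{k+1}L_{k+1}j_!,\qquad t=T_0\simeq j^*\Phi j_*, \]
\[ \cE_k=\Eq(\Phi,r\colon\cG_{k+1}\rightrightarrows\cG_k),\qquad \cE_\infty=\Eq(\Phi,\id\colon\cG\rightrightarrows\cG). \]
As $\cG_0=0$, we have $\cE_0=\cB$. We usually suppress the functors $q_n$ and $\cE_k\to\cB$ from the notation.
\end{setup}

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The functor $\cG\to\lim_n\cG_n$ is an equivalence.
\item For $X,Y\in\cB$ and $k\geq0$, we have $\map_{\cG}(\iota^{k+1}j_!Y,j_!X)\simeq\Omega\map_{\cB}(Y,T_kX)$.
\item For $k\geq0$, there is a fiber sequence $T_kj^*\to g_{k+1}\xrightarrow{\theta}g_k\Phi$ of functors $\cG_{k+1}\to\cB$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor is conservative because $\bigcap_n\iota^n\cG=0$. If $\lambda_n$ is left adjoint to $q_n$, then its left adjoint sends $(Z_n)$ to $\colim_n\lambda_nZ_n$. The unit is an equivalence because $q_m$ preserves colimits and $q_m\lambda_nZ_n\simeq Z_m$ for $n\geq m$.

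(2) Apply $j^*\Phi^{k+1}$ to the fiber sequence for $L_{k+1}j_!X$. Since $\Phi j_!\simeq0$, we get $j^*(\iota^!)^{k+1}j_!X\simeq\Omega T_kX$. The claim follows by adjunction.

(3) The functor $\Phi$ carries $q_{k+1}$-equivalences to $q_k$-equivalences, so $L_k\Phi X\simeq L_k\Phi L_{k+1}X$ for $X\in\cG$. Define $\theta_X$ by applying $j^*\Phi^k$ to the unit
\[ \Phi L_{k+1}X\to L_k\Phi L_{k+1}X\simeq L_k\Phi X. \]
Since $\iota^!\iota\simeq\id$, we have $L_{k+1}\iota\simeq\iota L_k$. Hence $\theta_X$ is an equivalence for $X\in\iota\cG$. For $X=j_!B$, the source of $\theta_X$ is $T_kB$ and the target is zero. Now apply $\fib(\theta)$ to $j_!j^*X\to X\to\iota\Phi X$.
\end{proof}

\begin{cnstr}\label{cnstr:null}
Let $o\colon P\to Q$ be a natural transformation of exact functors $\cE\to\cB$, regarded as a functor $\cE\to\cO(\cB)$. Let $z\colon\cB\times\cB\to\cO(\cB)$ send $(A,C)$ to the zero map $A\to C$, and put
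\[ \Null(o)=\cE\times_{\cO(\cB)}(\cB\times\cB). \]
A functor $K\to\Null(o)$ is a functor $K\to\cE$ together with a nullhomotopy of the restriction of $o$ to $K$.

The functor $z$ is a section of $(\mathrm{ev}_0,\mathrm{ev}_1)$. On mapping spectra from $z(A,C)$ to $z(A',C')$, the latter functor has fiber $\Omega\map(A,C')$. This is therefore the cofiber of the map induced by $z$, and we obtain natural fiber sequences
\[ \map_{\Null(o)}(Y,X)\to\map_{\cE}(Y,X)\to\Omega\map_{\cB}(PY,QX). \]
\end{cnstr}

\begin{thm}\label{thm:tower}
We have $\cE_\infty\simeq\lim_k\cE_k$. For each $k\geq0$, there is a natural map $o_k\colon X\to\Sigma T_kX$ in $\cB$, for $X\in\cE_k$, such that $\cE_{k+1}\simeq\Null(o_k)$ over $\cE_k$. In particular, there are natural fiber sequences
\begin{equation}\label{eq:maps}
\map_{\cE_{k+1}}(Y,X)\to\map_{\cE_k}(Y,X)\to\map_{\cB}(Y,T_kX).
\end{equation}
Moreover, $\cE_1\simeq\LEq(\id,t\colon\cB\rightrightarrows\cB)$, and the functor $\cU\colon\cE_\infty\to\cE_1$ sends $X$ to the map $j^*X\simeq j^*\Phi X\to j^*\Phi j_*j^*X$.
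\end{thm}

\begin{proof}
The first claim follows from Lem.~\ref{lem:basic}(1), since limits commute with equalizers.

The functor $\iota^n$ identifies $\cB$ with the kernel of $r\colon\cG_{n+1}\to\cG_n$. Thus $\cG_{n+1}$ is a recollement with open part $\cG_n$, closed part $\cB$, and gluing functor $g_n$. It is therefore the $\infty$-category of pairs $(Z\in\cG_n,\ f\colon B\to g_nZ)$. The pair associated to $X\in\cG$ is $(q_nX,\ j^*\Phi^nX\to j^*\Phi^nL_nX)$. By naturality of the unit of $L_k$, the functor $\Phi\colon\cG_{k+2}\to\cG_{k+1}$ is given in these terms by
\[ (Z,f)\mapsto(\Phi Z,\theta_Z\circ f). \]

Let $\cP=\cG_{k+1}\times_{\Phi,\cG_k,r}\cG_{k+1}$. Decomposing the second factor as above, we see that $\cP$ is the $\infty$-category of pairs $(Z\in\cG_{k+1},\ f'\colon B\to g_k\Phi Z)$. The functor $(r,\Phi)\colon\cG_{k+2}\to\cP$ sends $(Z,f)$ to $(Z,\theta_Z\circ f)$. Let $\partial\colon g_k\Phi\to\Sigma T_kj^*$ be the boundary map of Lem.~\ref{lem:basic}(3). For any diagram $K\to\cP$, lifting $f'$ through $\theta$ in $\mathrm{Fun}(K,\cB)$ amounts to giving a nullhomotopy of $\partial\circ f'$. Hence $\cG_{k+2}\simeq\Null(\partial\circ f')$ over $\cP$.

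Now pull back the composite $\cG_{k+2}\to\cP\to\cG_{k+1}\times\cG_{k+1}$ along the diagonal of $\cG_{k+1}$. The pullback of $\cG_{k+2}$ is $\cE_{k+1}$, the pullback of $\cP$ is $\cE_k$, and the functor between them is induced by $r$. For $(Z,\alpha\colon\Phi Z\simeq rZ)\in\cE_k$, the source $B$ of $f'$ is $j^*\Phi^kZ$, which is naturally identified with $j^*Z$ by iterating $\alpha$. So we may take $o_k=\partial\circ f'$. The sequence \eqref{eq:maps} comes from Constr.~\ref{cnstr:null}.

For $k=0$, we have $\cP=\cB\times\cB$, and $\cE_1$ consists of the pairs $(Z,f\colon Z\to tZ)$. The formula for $\cU$ is the case $n=1$ of the formula for the pair associated to $X$.
\end{proof}

\begin{rem}\label{rem:o1}
Evaluating Lem.~\ref{lem:basic}(3) for $k=1$ on $j_*X$ gives a fiber sequence
\[ T_1X\to j^*\Phi^2j_*X\to t^2X\xrightarrow{\partial}\Sigma T_1X. \]
Let $(X,\varphi)\in\cE_1$, with underlying object $Z\in\cG_2$. The unit $Z\to j_*X$ induces the identity on $j^*$ and induces $\varphi$ on $j^*\Phi$. By naturality of $\partial$, we get $o_1=\partial\circ t(\varphi)\circ\varphi$.
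\end{rem}

\begin{cnstr}\label{cnstr:split}
For $B\in\cB$, let $sB=\bigoplus_{a\geq0}\iota^aj_!B$. Since $\Phi j_!\simeq0$ and $\Phi\iota\simeq\id$, reindexing gives $\Phi sB\simeq sB$, so $sB\in\cE_\infty$. Its image in $\cG_2$ is the direct sum $j_!B\oplus\iota j_!B$, whose gluing map is zero. Thus $\cU sB\simeq(B,0)$.
\end{cnstr}

\begin{thm}\label{thm:criterion}
Let $\cC\subset\cB$ be a full subcategory closed under $\Sigma^{\pm1}$. The following are equivalent:
\begin{enumerate}
\item $\cU\colon\cE_\infty\to\cE_1$ is an equivalence over $\cC$.
\item $\cU$ is faithful on homotopy categories over $\cC$.
\item $\map_{\cB}(Y,T_kX)\simeq0$ for all $X,Y\in\cC$ and $k\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (3) and let $k\geq1$. Over $\cC$, the functor $\cE_{k+1}\to\cE_k$ is fully faithful by \eqref{eq:maps}. It is essentially surjective because $o_k\in\pi_{-1}\map(X,T_kX)=0$. Passing to the limit gives (1). Clearly (1) implies (2).

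Suppose that (3) fails for some $X$, $Y$, and $k\geq1$, and put $d=k+1\geq2$. After shifting $Y$, Lem.~\ref{lem:basic}(2) provides a nonzero map $f\colon\iota^dj_!Y\to j_!X$. We work in the lax equalizer of objects $A\in\cG$ with a map $\Phi A\to A$, which contains $\cE_\infty$ as a full subcategory. Let $A=\bigoplus_{a\geq d}\iota^aj_!Y$, with structure map the projection
\[ \Phi A\simeq\bigoplus_{a\geq d-1}\iota^aj_!Y\to A. \]
The projection $\pi\colon sY\to A$ commutes with the structure maps. So does
\[ h=\bigoplus_{b\geq0}\iota^bf\colon A\to sX, \]
because $\Phi h$ sends the summand $\iota^{d-1}j_!Y$ to $\Phi j_!X\simeq0$ and is given by $h$ on the other summands.

We thus obtain a morphism $h\pi\colon sY\to sX$ in $\cE_\infty$. It is nonzero, since its underlying map in $\cG$ has $f$ as a component. On the other hand, $q_2A\simeq0$ because $d\geq2$. So the image of $h\pi$ in $\LEq(\Phi,r\colon\cG_2\rightrightarrows\cG_1)$ factors through a zero object. As $\cE_1$ is a full subcategory of this lax equalizer, $\cU(h\pi)$ is null, and (2) fails.
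\end{proof}

\section{Two theories of real \texorpdfstring{$p$}{p}-cyclotomic spectra}

In this section, we apply the preceding results to dihedral spectra. We treat $D_{2p^\infty}$ and $O(2)$ together, as the latter group is needed for the integral theory.

\begin{setup}\label{setup:real}
Let $S$ be a set of positive integers closed under taking divisors. Let $\cF_S$ be the family of finite subgroups $H\subset O(2)$ with $|H\cap S^1|\in S$. Let $\cG(S)$ be the Verdier quotient of $\Sp^{O(2)}$ by the objects that restrict to zero on all members of $\cF_S$, or equivalently, the $\infty$-category of $\cF_S$-complete objects. Abbreviate $\cF_n=\cF_{\{1,p,\dots,p^{n-1}\}}$. We consider two cases:
\begin{enumerate}
\item[(i)] $\Gamma=D_{2p^\infty}$ and $\cG=\Sp^{D_{2p^\infty}}=\lim_m\Sp^{D_{2p^m}}$.
\item[(ii)] $\Gamma=O(2)$ and $\cG=\cG(\{1,p,p^2,\dots\})$.
\end{enumerate}
In both cases, the restrictions to the groups $D_{2p^m}$ are jointly conservative. The isomorphism $\Gamma/\mu_p\cong\Gamma$ makes $\Phi=\Phi^{\mu_p}$ and $\Psi=\Psi^{\mu_p}$ into endofunctors of $\cG$. The right adjoint $\iota$ of $\Phi$ is fully faithful and preserves colimits, and $\iota^n\cG$ consists of the objects whose geometric fixed points vanish on $\cF_n$. We are therefore in Setup~\ref{setup:shift}, with $L_n=F(E\cF_{n+},-)$.

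The $\infty$-category $\cB$ is that of $C_2$-spectra with twisted action of $\Gamma_0=\Gamma\cap S^1$. All reflections in $\Gamma$ are conjugate, so the restriction $\cB\to\Sp^{C_2}$ is conservative. We use the standard identifications \cite[\S\S5--7]{QS19}, \cite{QS21}
\[ \Psi\iota\simeq\id,\qquad \Psi j_!\simeq j_!(-)_{h_{C_2}\mu_p},\qquad \Psi j_*\simeq j_*(-)^{h_{C_2}\mu_p},\qquad t\simeq(-)^{t_{C_2}\mu_p}. \]
In case (i), Thm.~\ref{thm:tower} identifies $\cU\colon\cE_\infty\to\cE_1$ with $\UR\colon\RCyc_p^{\gen}\to\RCyc_p$.
\end{setup}

\begin{prp}\label{prp:identify}
The functor $T_k$ of Setup~\ref{setup:shift} is $((-)_{h_{C_2}\mu_{p^k}})^{t_{C_2}\mu_p}$. Moreover, $j^*\Phi^{k+1}j_*\simeq((-)^{h_{C_2}\mu_{p^k}})^{t_{C_2}\mu_p}$.
\end{prp}

\begin{proof}
Apply $\Phi\Psi$ to $j_!j^*\to\id\to\iota\Phi$. Since $\Psi j_!$ lands in the kernel of $\Phi$, we get $\Phi\Psi\simeq\Phi^2$.

For $n\geq1$, a subgroup lies in $\cF_{n+1}$ if and only if its image in $\Gamma/\mu_p\cong\Gamma$ lies in $\cF_n$. So $E\cF_{n+1}$ is the inflation of $E\cF_n$, and adjunction gives $\Psi L_{n+1}\simeq L_n\Psi$. Therefore
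\[ j^*\Phi^{n+1}L_{n+1}\simeq j^*\Phi^n\Psi L_{n+1}\simeq j^*\Phi^nL_n\Psi. \]
By induction, $j^*\Phi^{k+1}L_{k+1}\simeq t\,j^*\Psi^k$. Precompose with $j_!$ for the first claim. For the second, precompose with $j_*$ and use $L_{k+1}j_*\simeq j_*$.
\end{proof}

\begin{cor}\label{cor:TCR}
For $X\in\cE_\infty$, there is a natural tower of $C_2$-spectra $\TCR_k(X)$ with limit $\TCR^{\gen}(X,p)$. We have $\TCR_1(X)\simeq\TCR(\cU X,p)$, and there are fiber sequences
\[ \TCR_{k+1}(X)\to\TCR_k(X)\to(T_kX)^{h_{C_2}\Gamma_0}. \]
\end{cor}

\begin{proof}
Let $\triv\colon\Sp^{C_2}\to\cE_\infty$ be induced by inflation. The structure equivalence of $\triv A$ is the composite $A\to\Psi\inf A\to\Phi\inf A$. Mapping $\inf A$ to $j_*j^*\inf A$, we see that the structure map of $\cU\triv A$ is $A\to A^{h_{C_2}\mu_p}\to A^{t_{C_2}\mu_p}$. This is the trivial Borel structure of \cite[\S7.1]{QS19}.

The composite $\Sp^{C_2}\to\cE_\infty\to\cE_k$ preserves colimits, and we let $\TCR_k$ be its right adjoint. Now take $Y=\triv A$ in Thm.~\ref{thm:tower} and apply the Yoneda lemma.
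\end{proof}

This completes the proof of Thm.~\ref{thm:A}. The next lemma governs both odd primes and the interaction between different primes.

\begin{lem}\label{lem:burnside}
Let $H=\mu_e$ with $e>1$ not a prime power, or let $H=D_{2e}$ with $e$ divisible by an odd prime. Let $M$ be an $H$-spectrum whose geometric fixed points vanish at all subgroups containing a nontrivial rotation. Then $\Phi^HF(A,M)\simeq0$ for every $H$-spectrum $A$.
\end{lem}

\begin{proof}
It suffices to find an element $x$ of the Burnside ring of $H$ with mark $0$ at $H$, and with mark $1$ at every subgroup containing no nontrivial rotation. Indeed, $x$ then acts invertibly on $M$, as we see on geometric fixed points. So it acts invertibly on $\Phi^HF(A,M)$, where it also acts by zero.

If $H=\mu_e$, choose distinct primes $\ell,\ell'$ dividing $e$ and integers with $a\ell+b\ell'=1$. Take $x=a[H/\mu_{e/\ell}]+b[H/\mu_{e/\ell'}]$.

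If $H=D_{2e}$, choose an odd prime $\ell$ dividing $e$ and take
\[ x=[H/D_{2e/\ell}]-\tfrac{\ell-1}{2}[H/\mu_e]. \]
Its mark at the trivial group is $\ell-(\ell-1)=1$. A reflection acts on $H/D_{2e/\ell}\cong\ZZ/\ell$ by a map $y\mapsto c-y$, which has one fixed point, and it acts freely on $H/\mu_e$. So $x$ has the required marks.
\end{proof}

\begin{cor}\label{cor:odd}
If $p$ is odd, then $\Phi^{C_2}T_kX\simeq0$ for all $X\in\cB$ and $k\geq0$. Hence $T_kX\simeq0$ if and only if its underlying spectrum $(X^1_{h\mu_{p^k}})^{t\mu_p}$ vanishes.
\end{cor}

\begin{proof}
We have $\Phi^{C_2}T_kX\simeq\Phi^HF(E\cF_{k+1+},j_!X)$ for $H=D_{2p^{k+1}}$. Apply Lem.~\ref{lem:burnside}.
\end{proof}

\section{Vanishing of the Tate orbit functors}\label{sec:vanishing}

In this section, we reduce the study of $T_k$ to that of an Euler class. We then complete the $p$-typical part of Thm.~\ref{thm:B} and prove Thm.~\ref{thm:C}.

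\begin{ntn}\label{ntn:V}
Let $V_d$ be the $O(2)$-representation $\mathbb{C}$ on which $\lambda\in S^1$ acts by $\lambda^d$ and $C_2$ acts by conjugation. For a representation $U$, let $a_U\colon S^0\to S^U$ be the Euler class. If $d\mid d'$, then $z\mapsto z^{d'/d}$ is an equivariant map $S^{V_d}\to S^{V_{d'}}$ of degree $d'/d$ that carries $a_{V_d}$ to $a_{V_{d'}}$.

Throughout this section, fix $k\geq1$ and $K\in\{1,C_2\}$, and put
\[ G=\mu_{p^{k+1}}\rtimes K,\qquad V=V_{p^k}. \]
We say that $a_V$ is \emph{nilpotent on} a Borel $G$-spectrum $M$ if $a_V^N\otimes M$ is null for some $N$. Such $M$ form a thick subcategory.
\end{ntn}

\begin{prp}\label{prp:euler}
For $X\in\cB$, we have $(T_kX)^K\simeq\Sigma\lim_m(S^{-mV}\otimes X^1)_{hG}$, with the limit taken along $a_V$.
\end{prp}

\begin{proof}
For $H\leq G$, we have $V^H\neq0$ if and only if $H\cap S^1\subset\mu_{p^k}$. So $\widetilde{E}\cF_{k+1}$ restricts to $S^{\infty V}$. We saw in the proof of Lem.~\ref{lem:basic}(2) that $\Omega T_kX\simeq j^*(\iota^!)^{k+1}j_!X$. Using $\Psi\iota\simeq\id$, we get
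\[ (\Omega T_kX)^K\simeq(\iota^{k+1}(\iota^!)^{k+1}j_!X)^G\simeq F(S^{\infty V},j_!X)^G\simeq\lim_m(S^{-mV}\otimes j_!X)^G. \]
Let $C$ be the cofiber of $EG_+\otimes j_!X\to j_!X$. By the Adams isomorphism, it remains to show that $\lim_m(S^{-mV}\otimes C)^G\simeq0$.

The geometric fixed points of $C$ are concentrated at subgroups $H$ generated by a reflection. By isotropy separation, we may assume that they are concentrated at a single conjugacy class $(H)$. On such $G$-spectra, the functor $\Phi^H$ to $\mathrm{Fun}(BW_GH,\Sp)$ is fully faithful \cite[\S4.2]{QS19}. The normalizer of $H$ in $G$ is $H\times(\mu_2\cap G)$. Since $k\geq1$, the group $\mu_2\cap G$ acts trivially on $V$. Thus $V^H$ is a line with trivial $W_GH$-action, and $\Phi^Ha_V$ is null. It follows that $a_V\otimes C$ is null, so the limit vanishes.
\end{proof}

\begin{lem}\label{lem:nilpotent}
The class $a_V$ is nilpotent on every bounded Borel $G$-spectrum, and on every Borel $G$-spectrum on which $p$ acts invertibly.
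\end{lem}

\begin{proof}
The representation $V_{p^{k+1}}$ has a nonzero $G$-fixed vector, so its Euler class is null. The map $S^V\to S^{V_{p^{k+1}}}$ becomes a Borel equivalence after inverting $p$. This proves the second claim.

For the first, Postnikov towers reduce us to modules over $H\ZZ$ with trivial action, and hence to $H\ZZ$ itself. Here $H\ZZ\otimes S^{V_d}\simeq\Sigma^2H\ZZ^w$, where $w$ is the determinant character, and $a_{V_d}$ is a class $e_d\in H^2(G;\ZZ^w)$. By Notn.~\ref{ntn:V}, we have $e_d=d\,e_1$. In particular, $p^{k+1}e_1=0$. Since $2k\geq k+1$, we conclude that $e_{p^k}^2=p^{2k}e_1^2=0$.
\end{proof}

\begin{cor}\label{cor:maximal}
If $X^1$ is bounded below, then $X$ is Tate orbit acyclic. The functor $\cU$ is an equivalence over the Tate orbit acyclic objects. Conversely, suppose that $\cC\subset\cB$ is closed under $\Sigma^{\pm1}$ and contains the underlying bounded below objects. If $\cU$ is faithful over $\cC$, then every object of $\cC$ is Tate orbit acyclic.
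\end{cor}

\begin{proof}
The first claim follows from the dihedral Tate orbit lemma of \cite[\S8.1]{QS19}, but we now have a short proof. Homotopy orbits preserve connectivity, so
\[ \lim_m(S^{-mV}\otimes X^1)_{hG}\simeq\lim_i\lim_m(S^{-mV}\otimes\tau_{\leq i}X^1)_{hG}. \]
The inner limits vanish by Lem.~\ref{lem:nilpotent}, and we conclude by Prop.~\ref{prp:euler}.

The second claim follows from Thm.~\ref{thm:criterion}. For the third, the objects $\Sigma^\infty_+\Gamma/K$ of $\cB$ corepresent $(-)^K$ and have connective underlying spectra. Taking these for $Y$ in Thm.~\ref{thm:criterion}(3), we find that $(T_kX)^K\simeq0$ for all $X\in\cC$, all $k\geq1$, and both choices of $K$.
\end{proof}

We will use Kuhn's Tate vanishing theorem \cite{Kuh04}. It states that if $n\geq1$ and $M$ is a $T(n)$-local spectrum with an action of a finite group $H$, then the norm $M_{hH}\to M^{hH}$ is a $T(n)$-equivalence. Let $W$ be finite of type $n$ with $v_n$-self map $v$. Every spectrum of the form $A\otimes W[v^{-1}]$ is $T(n)$-local, and spectra of this form are stable under taking homotopy orbits in $A$. Therefore
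\begin{equation}\label{eq:kuhn}
(A\otimes W[v^{-1}])^{tH}\simeq0\quad\text{for every Borel $H$-spectrum $A$.}
\end{equation}

\begin{proof}[Proof of Thm.~\ref{thm:C}]
The proof works for either choice of $\Gamma$. For a Borel $G$-spectrum $M$, put
\[ \tau(M)=\colim_m(S^{mV}\otimes M)^{hG}. \]
If $M$ is bounded above, then $(S^{mV}\otimes M)^{hG}\simeq\colim_i(S^{mV}\otimes\tau_{\geq-i}M)^{hG}$, because homotopy fixed points preserve coconnectivity. So $\tau(M)\simeq0$ by Lem.~\ref{lem:nilpotent}.

Let $W'=F(W,W)$, and consider the ring $R=E\otimes W'$. By the periodicity theorem \cite{HS98}, there is a $v_n$-self map $v\colon\Sigma^dW'\to W'$ with $d\geq0$; for $n=0$ we take $v=p$. By the thick subcategory theorem \cite{HS98}, $E\otimes W'/v$ is bounded above. The cofiber of $R\to R[v^{-1}]$ has an exhaustive increasing filtration with quotients $\Sigma^{-id}E\otimes W'/v$ for $i\geq1$. It is therefore bounded above, and $\tau(R)\simeq\tau(R[v^{-1}])$.

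If $n=0$, then $\tau(R[v^{-1}])\simeq0$ by Lem.~\ref{lem:nilpotent}. If $n\geq1$, then \eqref{eq:kuhn} gives
\[ \tau(R[v^{-1}])\simeq(S^{\infty V}\otimes R[v^{-1}])_{hG}\simeq0, \]
since the underlying space of $S^{\infty V}$ is contractible.

Thus $\tau(R)\simeq0$, so some power of $a_V$ annihilates the unit of $R$. That power is then null on every $R$-module, and in particular on $X^1\otimes W$. By Prop.~\ref{prp:euler}, $(T_kX\otimes W)^K\simeq0$ for both choices of $K$.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:examples}]
If $T_kX\otimes W\simeq0$ for all $k\geq1$, then $\TCR^{\gen}(X,p)\otimes W\to\TCR(\UR X,p)\otimes W$ is an equivalence by Cor.~\ref{cor:TCR}. So it suffices to apply Thm.~\ref{thm:C}, with $n=0$ for (1), and with $n=1$ and $W=S^0/p$ for (2).

The ring $H\ZZ$ satisfies the hypothesis for $n=0$. The rings $ku$ and $L_1S^0$ satisfy it for $n=1$.

For $A=\FF_p$ or $\ZZ$, the object $\THR(A)$ is a commutative algebra in real cyclotomic spectra \cite[Thm.~A]{QS21}. The counit $\triv\,\TCR(A)\to\THR(A)$ is a map of commutative algebras. So every $\THR(A)^1$-module is a module over the Borel ring $E=\TC(A)$, on which $\Gamma$ acts through $C_2$. Now $\TC(\FF_p)/p$ is bounded \cite[\S IV.4]{NS18}, and $\TC(\ZZ)\otimes F$ is bounded for $F$ of type $2$ at every prime; see \cite{BM94}, \cite{Rog99}, or \cite[\S3]{HW22}.
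\end{proof}

\begin{rem}
The $p$-adic statement also has a categorical form. Let $\cC$ consist of the $X\in\cB$ such that $X[1/p]\simeq0$ and $T_kX/p\simeq0$ for all $k\geq1$. Then condition (3) of Thm.~\ref{thm:criterion} holds, so $\UR$ is an equivalence over $\cC$. This class contains all $p$-power torsion modules over $\THR(\ZZ)$.
\end{rem}

\section{Counterexamples}\label{sec:counter}

In this section, we complete the proof of Thm.~\ref{thm:D}.

\subsection{The forgetful functor}

\begin{prp}\label{prp:notequiv}
For either choice of $\Gamma$ and every $p$, the functor $\cU$ is not faithful, not full, and not essentially surjective on homotopy categories.
\end{prp}

\begin{proof}
Choose $C\in\cB$ such that $C^1$ is the Anderson dual of the sphere with trivial action. Then $(C^1_{h\mu_p})^{t\mu_p}\not\simeq0$ by \cite[Exm.~I.2.3(ii)]{NS18}. So $T_1C\not\simeq0$, and $\cU$ is not faithful by Thm.~\ref{thm:criterion}.

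Since $C^1$ is bounded above, $((C^1)^{h\mu_p})^{t\mu_p}\simeq0$ by the Tate fixpoint lemma \cite[Lem.~I.2.2]{NS18}. By Rem.~\ref{rem:o1} and Prop.~\ref{prp:identify}, the map $\partial\colon t^2C\to\Sigma T_1C$ is an equivalence on underlying spectra. In particular, it is not null.

Let $X=C\oplus tC\oplus t^2C$. Define $\varphi\colon X\to tX$ to be zero on $C$, and to send $tC$ and $t^2C$ identically to the summands $t(C)$ and $t(tC)$ of $tX$. By Rem.~\ref{rem:o1}, the component $t^2C\to\Sigma T_1C$ of $o_1$ is $\partial$. So $(X,\varphi)$ does not lift even to $\cE_2$.

Finally, $(X,\varphi)$ is an iterated extension of $(C,0)$, $(tC,0)$, and $(t^2C,0)$. These lie in the essential image of $\cU$ by Constr.~\ref{cnstr:split}. The essential image of a full exact functor is closed under extensions, so $\cU$ is not full.
\end{proof}

\subsection{The formula for \texorpdfstring{$\TCR$}{TCR}}

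Let $E$ be a Lubin--Tate spectrum of height $n\geq1$, with trivial action. Let $W$ be a generalized Moore spectrum of type $n-1$, so that $E_*W\cong E_*/(p^{i_0},\dots,v_{n-2}^{i_{n-2}})$. For $n=1$ we take $W=S^0$, and for $n=2$ we may take $W=S^0/p$. Note that $E$ satisfies the hypothesis of Thm.~\ref{thm:C} for this $n$.

\begin{prp}\label{prp:LT}
Let $X\in\RCyc_p^{\gen}$. Suppose that there is a $\mu_{p^\infty}$-equivariant map $X^1\to E$ that becomes an equivalence after tensoring with a finite spectrum of type $n$. Then $T_kX\otimes W\not\simeq0$ for all $k\geq1$, and the map
\[ \TCR^{\gen}(X,p)\otimes W\to\TCR(\UR X,p)\otimes W \]
is not an equivalence on underlying spectra.
\end{prp}

\begin{proof}
Let $v$ be a $v_{n-1}$-self map of $W$, with $v=p$ if $n=1$. If $M$ has an action of a finite $p$-group $H$ and $M\otimes W/v\simeq0$, then $M^{tH}\otimes W\simeq0$. This is clear for $n=1$ and follows from \eqref{eq:kuhn} otherwise.

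We apply this observation to the $\mu_{p^k}$-orbits of the fiber of $X^1\to E$. We also apply it to $E^{t\mu_{p^k}}$, which is allowed because $E^{t\mu_{p^k}}\otimes W/v\simeq0$ by \eqref{eq:kuhn} at height $n$. We obtain equivariant equivalences
\[ (T_kX)^1\otimes W\simeq(E_{h\mu_{p^k}})^{t\mu_p}\otimes W\simeq(E^{h\mu_{p^k}})^{t\mu_p}\otimes W. \]

The spectrum $(E^{h\mu_{p^k}})^{t\mu_p}$ is obtained from $E^{h\mu_{p^{k+1}}}$ by inverting the Euler class of $V_{p^k}$. Its homotopy ring is thus
\[ A_*=\bigl(E_*[[x]]/[p^{k+1}](x)\bigr)\bigl[[p^k](x)^{-1}\bigr], \]
which is even and flat over $E_*$. So $N_*=\pi_*((T_kX)^1\otimes W)$ is isomorphic to $A_*\otimes_{E_*}E_*W$ and is even.

To see that $N_*\neq0$, consider the fraction field of $E_0/(p,u_1,\dots,u_{n-2})$, or of $E_0$ if $n=1$. Over this field, the $p$-divisible group of $E$ has \'etale part of height one. So it has a geometric point of exact order $p^{k+1}$. This point defines a ring map from $A_0$ to a field that kills $(p,u_1,\dots,u_{n-2})$ when $n \geq 2$. Hence $N_0\neq0$.

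The residual action of $\mu_{p^\infty}$ on $(E^{h\mu_{p^k}})^{t\mu_p}$ extends to $S^1$, so it is trivial on $N_*$. The group $N_*$ is rational if $n=1$ and is killed by a power of $p$ otherwise. In both cases,
\[ H^{\mathrm{odd}}(\mu_{p^\infty};N_*)\cong\mathrm{Hom}(\ZZ/p^\infty,N_*)=0. \]
The homotopy fixed point spectral sequence therefore collapses, and $((T_kX)^1\otimes W)^{h\mu_{p^\infty}}$ is even and nonzero.

By Cor.~\ref{cor:TCR}, the underlying spectrum of the fiber of our map is the limit of a tower whose layers are nonzero and have homotopy in odd degrees only. The transition maps are then surjective on homotopy groups, so the limit is nonzero.
\end{proof}

Prop.~\ref{prp:LT} applies to $\triv(A)$ for any $C_2$-spectrum $A$ with underlying spectrum $E$. For $n=1$, it also applies to $\triv(KU_{\mathbb{R}})$. This proves Thm.~\ref{thm:D}(2).

\begin{rem}\label{rem:KU}
The proof uses only underlying spectra, so it applies to ordinary genuine $p$-cyclotomic spectra. The augmentation $\THH(KU)\to KU$ is equivariant and has rational fiber \cite{Sto20}. For $E=KU^\wedge_p$, we have $A_0\cong\QQ_p(\zeta_{p^{k+1}})$. Hence the fiber of $\TC^{\gen}(KU,p)\to\TC(KU,p)$ has no even homotopy, and each of its odd homotopy groups is isomorphic to $\prod_{k\geq2}\QQ_p(\zeta_{p^k})$.
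\end{rem}

\subsection{A real obstruction at the prime \texorpdfstring{$2$}{2}}

\begin{thm}\label{thm:two}
For $p=2$ and either choice of $\Gamma$, there is an $X\in\cB$ such that $(T_kX)^1\simeq0$ for all $k\geq1$, but $T_1X\not\simeq0$.
\end{thm}

\begin{proof}
Let $V=V_2$, let $\gamma$ be the determinant representation of $O(2)$, and let $G=D_8$. Consider the map of $O(2)$-spectra
\[ \delta\colon\bigoplus_{j\geq0}S^{jV-j\gamma}\to\bigoplus_{j\geq0}S^{(j+1)V-j\gamma} \]
that sends the $j$th summand to the $j$th summand by $a_V$ and, for $j\geq1$, to the $(j-1)$st summand by $-a_\gamma$. Let $Z=\fib(\delta)$, and let $\epsilon\colon Z\to S^0$ be the projection to the summand $j=0$ of the source. Let $A$ be the direct sum of one finite spectrum of each homotopy type, and let $X$ be the image of $Z\otimes A$ in $\cB$.

On restriction to $S^1$, the class $a_\gamma$ is null. So $Z$ restricts to $\fib(a_V)\otimes\bigoplus_jS^{jV-j}$, on which $a_V^2$ is null. For $k\geq1$, the class $a_{V_{2^k}}$ factors through $a_V$. Prop.~\ref{prp:euler} with $K=1$ now gives $(T_kX)^1\simeq0$.

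Suppose for contradiction that $T_1X\simeq0$, and put $P_m=(S^{-mV}\otimes Z)_{hG}$. By Prop.~\ref{prp:euler}, $\lim_m(P_m\otimes A)\simeq0$. So $\lim$ and $\lim^1$ of the tower of countable groups $\pi_0(P_m\otimes A)$ both vanish. A tower of countable groups with vanishing $\lim^1$ is Mittag-Leffler \cite{Gra66}, so this tower is pro-zero. By the choice of $A$, this means that for each $m$, some map $P_{m'}\to P_m$ is phantom. A composite of two phantom maps of spectra is null \cite{CS98}. Hence $P_m\to P_0$ is null for some $m\geq1$.

It follows that the composite $S^{-mV}\otimes Z\to Z\xrightarrow{\epsilon}(S^0)^\wedge_2$ is null as a map of Borel $G$-spectra. By the definition of $Z$, there are then Borel $G$-maps $c_j\colon S^{(j+1-m)V-j\gamma}\to(S^0)^\wedge_2$ such that
\[ c_0a_V=a_V^m,\qquad c_ja_V=c_{j-1}a_\gamma\quad(j\geq1). \]

By the Segal conjecture for the $2$-group $G$ \cite{Car84}, for every virtual representation $U$ the group of Borel $G$-maps $S^U\to(S^0)^\wedge_2$ is $[S^U,S^0]^G\otimes\ZZ_2$. Since $V^G=\gamma^G=0$, the degree of $\Phi^Gc_j$ is therefore a well-defined element of $\ZZ_2$. The classes $a_V$ and $a_\gamma$ have degree $1$ on $\Phi^G$. So the relations above show that $\Phi^Gc_j$ has odd degree for all $j$. In particular, some genuine $G$-map $c\colon S^{V-m\gamma}\to S^0$ has odd degree on $\Phi^G$.

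Let $H=D_4\subset G$. Then $\gamma^H=0$, and $V^H$ is the sign representation $\alpha$ of $G/H\cong C_2$. So $\Phi^H(c)\circ a_\alpha$ is an element of the Burnside ring of $G/H$. Its underlying degree is zero and its degree on geometric fixed points is odd. This is impossible, as the two marks of a virtual $C_2$-set are congruent modulo $2$.
\end{proof}

Together with Cor.~\ref{cor:odd}, this proves Thm.~\ref{thm:D}(3). For this $X$, the genuine object $sX$ has the property that the nonequivariant comparison holds for all maps into its underlying cyclotomic spectrum. Yet by the proof of Thm.~\ref{thm:criterion}, the functor $\UR$ kills a nonzero map into $sX$.

\section{The integral comparison}\label{sec:integral}

In this section, we assemble the results at the different primes. Now $\cB=\cG(\{1\})$ is the $\infty$-category of $C_2$-spectra with twisted $S^1$-action. We add a superscript $(p)$ to the constructions of Setup~\ref{setup:real}(ii).

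Following \cite{QS21}, let $\RCyc^{\gen}=\cG(\NN_{>0})^{h\NN_{>0}}$, where $n$ acts by $\Phi^{\mu_n}$. An object of $\RCyc$ is an $X\in\cB$ with a map $X\to X^{t_{C_2}\mu_p}$ for each prime $p$. Thus $\RCyc$ is the fiber product over $\cB$ of the $\cE_1^{(p)}$. The forgetful functor $\UR$ has the $p$-typical forgetful functors as its components.

\begin{prp}\label{prp:primes}
$\RCyc^{\gen}$ is the fiber product over $\cB$ of the $\infty$-categories $\cE_\infty^{(p)}$.
\end{prp}

\begin{proof}
Let $S$ be closed under divisors. For $m$ prime to $p$, put $S_{m,p}=\{p^i: mp^i\in S\}$. The functors $j^*\Phi^{\mu_{p^i}}$ define a functor
\[ \prod_{p\nmid m}\cG(S_{m,p})\to\prod_{n\in S}\cB. \]
Let $\cH(S)$ be the fiber product of these functors over all primes $p$. The functors $\Phi^{\mu_m}$ define $\kappa_S\colon\cG(S)\to\cH(S)$.

It suffices to show that $\kappa_{\NN_{>0}}$ is an equivalence. Indeed, $\prod_{p\nmid m}\cG^{(p)}$ underlies the $\NN_{>0}$-$\infty$-category coinduced from the action of the submonoid $p^{\NN}$ on $\cG^{(p)}$. Likewise, $\prod_n\cB$ is coinduced from the trivial submonoid. The functors above are adjoint to the quotient functors $\cG(\NN_{>0})\to\cG^{(p)}\to\cB$, so they are equivariant. Taking homotopy fixed points then gives the proposition.

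By the argument of Lem.~\ref{lem:basic}(1), both sides of $\kappa_{\NN_{>0}}$ are the limits of their values on the sets $S=\{1,\dots,n\}$. We induct on $n$, the case $n=1$ being trivial.

Let $S'=\{1,\dots,n-1\}$ and $L_{S'}=F(E\cF_{S'+},-)$. Then $\cG(S)$ is a recollement of $\cG(S')$ and $\cB$, with gluing functor $j^*\Phi^{\mu_n}L_{S'}$. For each $p\mid n$, write $n=m_pp^{k_p}$ with $p\nmid m_p$. Then $\cH(S)$ is a recollement of $\cH(S')$ and $\cB$, with gluing functor $\prod_{p\mid n}g^{(p)}_{k_p}$ applied to the components indexed by $(p,m_p)$. As in the proof of Thm.~\ref{thm:tower}, $\kappa_S$ is given by $(Z,f)\mapsto(\kappa_{S'}Z,\theta_Z\circ f)$, where
\[ \theta_X\colon j^*\Phi^{\mu_n}L_{S'}X\to\prod_{p\mid n}j^*\Phi^{\mu_{p^{k_p}}}L^{(p)}_{k_p}\Phi^{\mu_{m_p}}X \]
is induced by the units of the localizations $L^{(p)}_{k_p}$. So we must show that $\theta$ is an equivalence.

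Let $\iota_d$ be right adjoint to $\Phi^{\mu_d}$. By isotropy separation, we may assume that $X=\iota_dj_!B$ with $d<n$ and $B\in\cB$. Put $S'/d=\{a: ad\in S'\}$. Then $L_{S'}\iota_d\simeq\iota_dL_{S'/d}$, because $\Phi^{\mu_d}E\cF_{S'}\simeq E\cF_{S'/d}$. The factor at $p$ of the target of $\theta_X$ vanishes unless $d=m_pp^i$ for some $i<k_p$, since otherwise $\Phi^{\mu_{m_p}}X$ is annihilated by $L^{(p)}_{k_p}$. There are three cases.

If $d\nmid n$, then the target vanishes. So does the source, since $L_{S'}X$ lies in the image of $\iota_d$.

If $e=n/d$ is an integer that is not a prime power, then the target again vanishes. The source is $j^*\Phi^{\mu_e}L_{S'/d}j_!B$. It vanishes by Lem.~\ref{lem:burnside}, applied to both $\mu_e$ and $D_{2e}$.

If $n/d$ is a power of $p$, then only the factor at $p$ can be nonzero. Write $m=m_p$ and $k=k_p$. Since $m\mid d$, we have $X\simeq\iota_mX'$ for some $X'$. So $Y=\Phi^{\mu_m}L_{S'}X\simeq L_{S'/m}X'$ is $\cF_{S'/m}$-complete. The families $\cF_{S'/m}$ and $\cF^{(p)}_k$ contain the same subgroups of $D_{2p^k}$. Thus $Y\to L_k^{(p)}Y$ restricts to an equivalence on $D_{2p^k}$. It therefore becomes an equivalence under $j^*\Phi^{\mu_{p^k}}$, and the resulting map is $\theta_X$.
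\end{proof}

\begin{thm}\label{thm:integral}
Let $\cC\subset\cB$ be a full subcategory closed under $\Sigma^{\pm1}$. The following are equivalent:
\begin{enumerate}
\item $\UR\colon\RCyc^{\gen}\to\RCyc$ is an equivalence over $\cC$.
\item $\UR$ is faithful on homotopy categories over $\cC$.
\item $\map_{\cB}(Y,T_k^{(p)}X)\simeq0$ for all $X,Y\in\cC$, all primes $p$, and all $k\geq1$.
\end{enumerate}
The objects that are Tate orbit acyclic at every prime form the largest such $\cC$ containing the underlying bounded below objects.

For every $X\in\RCyc^{\gen}$, the fiber of $\TCR^{\gen}(X)\to\TCR(\UR X)$ is the limit of a tower with layers $\prod_p\Omega(T^{(p)}_kX)^{h_{C_2}S^1}$ for $k\geq1$.
\end{thm}

\begin{proof}
By Prop.~\ref{prp:primes}, $\UR$ is the fiber product over $\cB$ of the functors $\cU^{(p)}$. So (3) implies (1) by Thm.~\ref{thm:criterion}, and (1) implies (2). It also follows that on mapping spectra, the fiber of $\UR$ is the product of the fibers of the $\cU^{(p)}$. Together with Cor.~\ref{cor:TCR}, this gives the last assertion.

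Suppose that (3) fails at $p$. After shifting $Y$, the proof of Thm.~\ref{thm:criterion} gives a nonzero map $s^{(p)}Y\to s^{(p)}X$ that is killed by $\cU^{(p)}$. Equip $X$ and $Y$ with the structures of Constr.~\ref{cnstr:split} at all primes. Lift our map to the fiber of $\cU^{(p)}$, and take the zero element of the fiber at every other prime. The result is a map in $\RCyc^{\gen}$ that is killed by $\UR$ and has nonzero component at $p$. So (2) fails.

Maximality follows as in Cor.~\ref{cor:maximal}.
\end{proof}

\begin{rem}
Setting the structure maps at all other primes equal to zero in Prop.~\ref{prp:notequiv}, we see that the integral functor $\UR$ is also neither faithful, full, nor essentially surjective.
\end{rem}

\end{document}
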